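\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title{Digital almost nets via periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\cL}{\mathcal{L}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Chao found arbitrarily large subsets of $[0,1]^d$ such that each dyadic box whose fair share is $m$ points receives $(1\pm\veps)m$ of them, where $m=O(\veps^{-2}d\log d)$. We give a short proof of their theorem, with better constants, using only polynomial interpolation, Fermat's little theorem and the Chernoff bound. Repeating the argument on an algebraic curve removes the factor $\log d$.
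\end{abstract}

\section{Introduction}
A \emph{basic box in base $q$} is a set $\prod_{i=1}^d\bigl[y_iq^{-k_i},(y_i+1)q^{-k_i}\bigr)\subseteq[0,1)^d$, where the $y_i$ and $k_i$ are nonnegative integers. We call $k=(k_1,\dotsc,k_d)$ the \emph{shape} of the box and put $\abs{k}\eqdef k_1+\dotsb+k_d$, so that the volume of the box is $q^{-\abs{k}}$. A set of $mq^n$ points in $[0,1]^d$, where $n\geq 0$ is an integer, is an \emph{$(m,\veps)$-almost net in base $q$} if each basic box of volume $q^{-n}$ contains between $(1-\veps)m$ and $(1+\veps)m$ of the points. When $\veps=0$ we speak of an \emph{$(m,0)$-net}. All logarithms are natural.

The problem is to keep $m$ small while $n$ grows. For $\veps=0$ this is the classical problem about $(t,m,s)$-nets, and the answer is exponential in $d$: Niederreiter and Xing \cite{NX} achieved $m=q^{O(d)}$, and an exponential lower bound follows from \cite{MV}. Bukh and Chao \cite[Theorem~1]{BC} discovered that a small error brings $m$ down to nearly linear in $d$, a fact that has an application to convex holes \cite{BCH}. We prove their theorem in the following form.

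\begin{theorem}\label{thm:main}
Let $q$ be a prime, and let $d\geq 2$, $n\geq 1$ and $m\geq 25d\log(dq)$ be integers. Then some set $P\subset[0,1]^d$ of $mq^n$ points satisfies
\begin{equation}\label{eq:main}
  \abs[\big]{\abs{\beta\cap P}-m}\leq 5\sqrt{\frac{d\log(dq)}{m}}\cdot m
\end{equation}
for all basic boxes $\beta$ of volume $q^{-n}$, and is at the same time an $(M,0)$-net in base $q$ with $M\leq(3dq)^{2d}m$.

Consequently, for each $0<\veps\leq 1$, there are $(m,\veps)$-almost nets in base $q$ of arbitrarily large size with $m=\lceil 25\veps^{-2}d\log(dq)\rceil$.
\end{theorem}

This contains every assertion of \cite[Theorem~1]{BC}. There the hypothesis is $m\geq 400d\log(dq)$, the constant in \eqref{eq:main} is $10$, and the last two bounds are $M\leq d^{4d}q^{6d}m$ and $m\leq 100\veps^{-2}d\log(dq)$.

We keep the plan of Bukh and Chao, which originates in their work on empty boxes \cite{BCempty}: map a space of polynomials into the cube, take random cosets of a subspace that meets each box at most once, and apply the union bound. The difficulty is that the number of boxes grows with $n$, whereas the number of events in the union bound must not. In \cite{BC} a coset is specified by the high-order coefficients of a polynomial. To count the events, each box is enclosed in an auxiliary box whose preimage is an arithmetic progression, and this progression is approximated by a truncated one. The truncated progressions and the positions of one box inside the other are then counted separately, and the conclusions are transferred back to the true progressions.

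The simplification comes from specifying a coset by the \emph{values} of a polynomial at $2d$ spare points of a finite field. Since evaluation is multiplicative, the large parameters of a box then appear only as exponents of nonzero field elements. By Fermat's little theorem the events are periodic in the shape of the box, and this bounds their number at once. No auxiliary boxes, approximations or counts of irreducible polynomials are needed.

The map into the cube that we use is Faure's \cite{Faure}, written in terms of Taylor coefficients as in the work of Rosenbloom and Tsfasman \cite{RT} and of Skriganov \cite{Skr}. An idea related to our periodicity appears in Wengiel's bound on empty boxes \cite[Section~8]{Wengiel}, which reduces all boxes to finitely many test sets by using that the units of a number field act through a finite quotient.

The argument also carries over from the line to the curves that Niederreiter and Xing used for exact nets. This gives a bound that is linear in $d$, which appears to be new. The proof of Theorem~\ref{thm:main} does not depend on it.

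\begin{theorem}\label{thm:linear}
Let $q$ be a prime, and let $d\geq 2$, $n\geq 1$ and $m\geq 144d\log q$ be integers. Then $[0,1]^d$ contains an $\bigl(m,12\sqrt{(d\log q)/m}\bigr)$-almost net in base $q$ of size $mq^n$ that is also an $(M,0)$-net with $M\leq q^{14d}m$.
\end{theorem}

\paragraph{Open problem.} Fix $q$ and a small $\veps>0$. By Theorem~\ref{thm:linear} and the lower bound in \cite[Theorem~2]{BC}, the least $m$ that admits arbitrarily large $(m,\veps)$-almost nets is both $O(d)$ and $\Omega(\log d)$. Is it $o(d)$?

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $Q=q^t$ be the least power of $q$ that is at least $3d$. As $dq\geq 4$, we have $Q<3dq<(dq)^2$. Pick distinct elements $a_1,\dotsc,a_d,b_1,\dotsc,b_{2d}$ of the field $\F_Q$. Using a fixed basis of $\F_Q$ over $\F_q=\{0,1,\dotsc,q-1\}$, we write each element of $\F_Q$ as a string of $t$ digits. Put
\[
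  V\eqdef\{f\in\F_Q[x]:\deg f<n/t+d\}.
\]
Given $f\in V$ and $1\leq i\leq d$, expand $f=c_0+c_1(x-a_i)+c_2(x-a_i)^2+\dotsb$, and concatenate the coefficients into the terminating base-$q$ fraction $r_i(f)\eqdef 0.c_0c_1c_2\ldots\in[0,1)$. We assign to $f$ a \emph{point} and a \emph{color},
\[
  r(f)\eqdef\bigl(r_1(f),\dotsc,r_d(f)\bigr),\qquad
  \chi(f)\eqdef\bigl(f(b_1),\dotsc,f(b_{2d})\bigr).
\]
The color classes are the cosets of $K\eqdef\{f\in V:\chi(f)=0\}$. The set $P$ will consist of the points of randomly chosen color classes.

For a shape $k$, let $\pi_k(f)$ list the first $k_i$ digits of $r_i(f)$ for all $i$. The map $\pi_k\colon V\to\F_q^{\abs{k}}$ is $\F_q$-linear, and its fibers are the sets $r^{-1}(\beta)$ for the basic boxes $\beta$ of shape~$k$.

\begin{claim}\label{claim:interp}
The maps $\pi_k$ have the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $\abs{k}=n$, then $\pi_k(V)=\F_q^{\abs{k}}$.
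\item[\textup{(b)}] If $\abs{k}=n-2dt$, then $\pi_k(K)=\F_q^{\abs{k}}$.
\item[\textup{(c)}] If $\abs{k}=n$, then $\pi_k$ is injective on $K$.
\end{enumerate}
\end{claim}
\begin{proof}
We can give $\pi_k(f)$ any value by prescribing $f$ modulo each $(x-a_i)^{\lceil k_i/t\rceil}$. These moduli have total degree at most $\abs{k}/t+d$, so (a) follows from the Chinese remainder theorem. So does (b), after we add the $2d$ conditions $f\equiv 0\pmod{x-b_j}$. For (c), a polynomial $f\in K$ with $\pi_k(f)=0$ has at least $2d+\sum_i\lfloor k_i/t\rfloor\geq n/t+d$ roots, counted with multiplicity, and so $f=0$.
\end{proof}

The \emph{palette} of a box $\beta$ is the set $C(\beta)\eqdef\chi\bigl(r^{-1}(\beta)\bigr)$ of colors that occur in it.

\begin{claim}\label{claim:palette}
The basic boxes of volume $q^{-n}$ have at most $Q^{4d}$ distinct palettes.
\end{claim}
\begin{proof}
Let $\abs{k}=n$. By Claim~\ref{claim:interp}(a), the palette of a box of shape $k$ is one of the at most $Q^{2d}$ cosets of $W_k\eqdef\chi(\ker\pi_k)$ in $\F_Q^{2d}$. Since $t(Q-1)\leq Q^2$, it suffices to show that $W_k$ depends only on the residues of $k_1,\dotsc,k_d$ modulo $t(Q-1)$.

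Write $k_i=t\ell_i+s_i$ with $0\leq s_i<t$. Every element of $\ker\pi_k$ has the form $f=g\cdot\prod_j(x-a_j)^{\ell_j}$ for a polynomial $g$. Such a product belongs to $V$ if and only if
\[
  \deg g<n/t+d-\sum_j\ell_j=d+\sum_j s_j/t.
\]
It then belongs to $\ker\pi_k$ if and only if, for each $i$, the coefficient of $(x-a_i)^{\ell_i}$ in its expansion at $a_i$, namely
\[
  g(a_i)\prod_{j\neq i}(a_i-a_j)^{\ell_j},
\]
begins with $s_i$ zero digits. Finally, its color has the entries
\[
  g(b_i)\prod_{j}(b_i-a_j)^{\ell_j},\qquad i=1,\dotsc,2d.
\]
In this description of $W_k$, the numbers $\ell_j$ occur only as exponents of nonzero elements of~$\F_Q$. Every such element $z$ satisfies $z^{Q-1}=1$. Hence $W_k$ is determined by the $s_j$ and the residues of the $\ell_j$ modulo $Q-1$, as required.
\end{proof}

By Claim~\ref{claim:interp}(c), the group $K$ embeds in $\F_q^n$, so $L\eqdef mq^n/\abs{K}$ is an integer. Choose $h_1,\dotsc,h_L\in V$ independently and uniformly, and let $P$ be the multiset of the $mq^n$ points $r(h_j+f)$ with $1\leq j\leq L$ and $f\in K$.

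Let $\beta$ be a basic box of volume $q^{-n}$. By Claim~\ref{claim:interp}(c), each color class puts at most one point into $\beta$. Therefore
\[
  \abs{\beta\cap P}=\abs[\big]{\{j:\chi(h_j)\in C(\beta)\}}.
\]
This is a binomial random variable, and boxes with the same palette give the same variable. Its mean is $m$, because by Claim~\ref{claim:interp}(a) each point $r(h_j+f)$ falls into $\beta$ with probability $q^{-n}$.

The Chernoff bound \cite[Corollary~2.3]{JLR} says that, for $0<\veps\leq 1$, a binomial variable with mean $m$ differs from $m$ by more than $\veps m$ with probability at most $2e^{-\veps^2m/3}$. Take $\veps=5\sqrt{d\log(dq)/m}\leq 1$. By Claim~\ref{claim:palette}, the probability that \eqref{eq:main} fails for some $\beta$ is at most
\[
  Q^{4d}\cdot 2(dq)^{-25d/3}<2(dq)^{-d/3}\leq 2\cdot 4^{-2/3}<1.
\]
Fix an outcome for which \eqref{eq:main} holds for every $\beta$.

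If $n\geq 2dt$, then by Claim~\ref{claim:interp}(b) every color class is divided evenly among the boxes of any shape $k$ with $\abs{k}=n-2dt$. So $P$ is an $(M,0)$-net with $M=Q^{2d}m$. If $n<2dt$, then $P$ is trivially an $(M,0)$-net with $M=\abs{P}<Q^{2d}m$. In both cases $M\leq(3dq)^{2d}m$.

It remains to separate repeated points. The basic boxes of volume at least $q^{-n}$ are half-open and finite in number. So, adding a sufficiently small generic vector with positive coordinates to each point turns $P$ into a set and changes none of the counts.\qed

\section{Proof of Theorem~\ref{thm:linear}}
Now take $t=2$ and $Q=q^2$. We use three facts about function fields with full constant field $\F_Q$; see \cite{Stichtenoth} for the terminology and for the first two. The genus is denoted by $\gamma$.
\begin{itemize}
\item (Riemann--Roch.) If $\deg E\geq 2\gamma-1$, then $\dim\cL(E)=\deg E+1-\gamma$. If $\deg E<0$, then $\cL(E)=\{0\}$.
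\item (Hasse--Weil.) There are at most $(q+1)^{2\gamma}$ divisor classes of each degree.
\item (Garcia--Stichtenoth \cite{GS}.) For every $j\geq 1$, there is a function field with $\gamma<q^j$ and at least $(q-1)q^j$ rational places. For $j=1$ it has $\gamma=0$.
\end{itemize}
Take the field in the last item for the least $j\geq 1$ such that $(q-1)q^j\geq d+2$. Its genus is at most $3d$, since for $j>1$ we have $q^j\leq 2(q-1)q^{j-1}\leq 2(d+1)$. Pick distinct rational places $a_1,\dotsc,a_d,b,\infty$, and a local parameter at each. Put
\[
  N\eqdef\lfloor(n+d)/2\rfloor+2\gamma-1,\qquad V\eqdef\cL(N\infty),\qquad w\eqdef d+2\gamma\leq 7d.
\]
For $f\in V$, form $r_i(f)$ from the first $n$ coefficients of the power series of $f$ at $a_i$, and let $\chi(f)\in\F_Q^w$ consist of the first $w$ coefficients at $b$. Define $K$, $\pi_k$, $W_k$ and the palettes as in Section~\ref{sec:main}.

\begin{claim}
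Claim~\ref{claim:interp} remains true, with $n-2w$ in place of $n-2dt$.
\end{claim}
\begin{proof}
Let $E$ be an effective divisor supported on $\{a_1,\dotsc,a_d,b\}$ with $\deg E\leq(n+d)/2$. By Riemann--Roch, $\cL(N\infty-E)$ has codimension $\deg E$ in $V$. So the $\deg E$ initial coefficients whose vanishing defines this subspace can be prescribed freely. Taking $E=\sum_i\lceil k_i/2\rceil a_i$ gives (a), and taking $E=wb+\sum_i\lceil k_i/2\rceil a_i$ gives (b). For (c), a function $f\in K$ with $\pi_k(f)=0$ has at least $w+(n-d)/2>N$ zeros, and so $f=0$.
\end{proof}

\begin{claim}
The basic boxes of volume $q^{-n}$ have at most $q^{43d}$ distinct palettes.
\end{claim}
\begin{proof}
For $\abs{k}=n$, write $k_i=2\ell_i+s_i$ with $s_i\in\{0,1\}$, and put $E_k\eqdef\sum_i\ell_ia_i$. Sort the shapes into families according to $(s_1,\dotsc,s_d)$ and the divisor class of $E_k$. As the $s_i$ determine $\deg E_k$, there are at most $2^d(q+1)^{2\gamma}\leq q^{13d}$ families.

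Fix a family and a shape $k^*$ in it. For each $k$ in the family, choose a function $u$ with divisor $E_k-E_{k^*}$. Then $\ker\pi_k$ lies in $\cL(N\infty-E_k)$, which consists of the products $ug$ with $g\in\cL(N\infty-E_{k^*})$. The coefficient of order $\ell_i$ of $ug$ at $a_i$ is $\lambda_ig_i$, where $\lambda_i$ is the leading Laurent coefficient of $u$ at $a_i$, and $g_i$ is the coefficient of order $\ell_i^*$ of $g$ at $a_i$. So $ug\in\ker\pi_k$ if and only if each $\lambda_ig_i$ begins with $s_i$ zero digits. Since $u$ has no pole at $b$, the color of $ug$ is determined by $g$ and the first $w$ coefficients of $u$ at $b$.

Thus, within the family, $W_k$ is determined by $d+w$ elements of $\F_Q$. Each $W_k$ has at most $Q^w$ cosets, so the number of palettes is at most $q^{13d}Q^{d+2w}\leq q^{43d}$.
\end{proof}

Now choose $P$ as in Section~\ref{sec:main}, and take $\veps=12\sqrt{(d\log q)/m}\leq 1$. The probability that $P$ is not an $(m,\veps)$-almost net is at most $q^{43d}\cdot 2q^{-48d}<1$. As before, $P$ is an $(M,0)$-net with $M\leq Q^wm\leq q^{14d}m$, and a small perturbation makes its points distinct.\qed

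\begin{thebibliography}{99}
\bibitem{BC} B.~Bukh and T.-W.~Chao. Digital almost nets. \emph{Electron. J. Combin.}, 29(4):\#P4.27, 2022.

\bibitem{BCempty} B.~Bukh and T.-W.~Chao. Empty axis-parallel boxes. \emph{Int. Math. Res. Not.}, 2022. arXiv:2009.05820.

\bibitem{BCH} B.~Bukh, T.-W.~Chao, and R.~Holzman. On convex holes in $d$-dimensional point sets. \emph{Combin. Probab. Comput.}, 31, 2022.

\bibitem{Faure} H.~Faure. Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$). \emph{Acta Arith.}, 41:337--351, 1982.

\bibitem{GS} A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 61:248--273, 1996.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{MV} W.~J.~Martin and T.~I.~Visentin. A dual Plotkin bound for $(T,M,S)$-nets. \emph{IEEE Trans. Inform. Theory}, 53:411--415, 2007.

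\bibitem{NX} H.~Niederreiter and C.~Xing. Low-discrepancy sequences and global function fields with many rational places. \emph{Finite Fields Appl.}, 2:241--273, 1996.

\bibitem{RT} M.~Yu.~Rosenbloom and M.~A.~Tsfasman. Codes for the $m$-metric. \emph{Problems Inform. Transmission}, 33:45--52, 1997.

\bibitem{Skr} M.~M.~Skriganov. Coding theory and uniform distributions. \emph{Algebra i Analiz}, 13(2), 2001. arXiv:math/9909163.

\bibitem{Stichtenoth} H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}. Springer, second edition, 2009.

\bibitem{Wengiel} N.~Wengiel. A phase diagram for inverse dispersion. arXiv:2612.14836, 2026.
\end{thebibliography}
\end{document}
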